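\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Prim}{Prim}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\begin{document}
\title{Primitivity of ideals induced from stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Echterhoff and Williams conjectured that, for every separable C*-dynamical system $(A,G)$ and every $P\in\Prim(A)$, a primitive ideal of $A\rtimes G_P$ lying over $P$ induces to a primitive ideal of $A\rtimes G$. We disprove this conjecture. It fails for an action of a polycyclic group on a unital AF algebra, for a connected solvable Lie group, and for every second countable group with a discrete non-abelian free subgroup. We also determine, in a large class of groups, the stabilizers for which it is always true. Among finitely generated linear or solvable groups these are exactly the virtually nilpotent ones. The corresponding statement for irreducible representations is always true for a countable stabilizer if and only if that group is finite.
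\end{abstract}
\maketitle

\section{Introduction}

Let a second countable locally compact group $G$ act on a separable C*-algebra $A$. The Mackey--Rieffel--Green machine attempts to build the primitive ideals of $A\rtimes G$ from the stabilizers of the action on $\Prim(A)$. One chooses $P\in\Prim(A)$ and a primitive ideal $J$ of $A\rtimes G_P$ lying over $P$, and one induces $J$ to $A\rtimes G$. When $G$ is amenable, every primitive ideal of $A\rtimes G$ arises in this way. This is the generalized Effros--Hahn conjecture, proved by Gootman and Rosenberg \cite{GR} following Sauvageot \cite{Sau}.

To use this theorem as a description of $\Prim(A\rtimes G)$, one also needs to know that the induced ideals are primitive. Echterhoff and Williams \cite{EW} call this the \emph{Effros--Hahn induction property} (EHI). They conjectured that every separable system has it, and they raised the same problem for \emph{strong EHI}, in which primitive ideals are replaced by irreducible representations. They proved both properties when $P$ is locally closed, which covers all type I algebras $A$, and when $G_P$ is normal, which covers all abelian groups $G$. Their starting point was Sauvageot's treatment of representations with homogeneous restriction to $A$. Ionescu and Williams \cite{IW} extended results of this kind to Fell bundles. As far as we know, no system was known to violate either property.

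We show that both properties can fail, even for amenable groups. EHI fails for an action of a group $\Z^4\rtimes\Z$ on a unital AF algebra, and consequently for an exponential solvable Lie group $\R^4\rtimes\R$. It also fails for every second countable group containing a discrete non-abelian free group. Strong EHI already fails for the Heisenberg group.

The failure can be traced to the stabilizer. We prove that EHI holds at $P$ whenever $G_P$ is discrete and FC-hypercentral, with no hypothesis on $P$ or on the position of $G_P$ in $G$. Among countable groups which are virtually solvable or contain a non-abelian free group, every other group is the stabilizer in some counterexample. So for finitely generated linear or solvable stabilizers the dividing line is virtual nilpotence. For strong EHI the dividing line is finiteness.

The counterexamples are phrased in the language of Echterhoff and Emerson's description of the spectrum of $C_0(X)\rtimes\Gamma$ for a proper action \cite[\S\S3--4]{EE}. There an irreducible representation is a pair $(x,\sigma)$ with $\sigma\in\widehat{\Gamma}_x$. Enlarging the stabilizer splits such a pair according to Frobenius reciprocity, and the pieces are topologically distinct points over the same orbit. We produce this splitting for groups $S_\infty\times H\subseteq S_\infty\times G$ acting on a Cantor set $X$, and put $A=C(X)\rtimes S_\infty$. The group $H$ will be the full stabilizer of a primitive ideal of $A$, and yet the stabilizer of a point $x$ will grow when $H$ is replaced by $G$. Our action is not proper, so it has no slices to keep the pieces apart. The main step is to find an element of the crossed product which does this instead. In the solvable case it comes from a non-closed orbit of characters, as in the work of Moore and Rosenberg \cite{MR}.

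In \S\ref{sec-prel} we collect what we need about induction. The construction is in \S\ref{sec-construction}, and \S\ref{sec-examples} applies it to particular groups. The positive result is proved in \S\ref{sec-positive}, and the two are combined in \S\ref{sec-stabilizers}.

Throughout, C*-dynamical systems are separable and crossed products are full. Ideals of C*-algebras are closed and two-sided.

\section{Preliminaries on induced representations}\label{sec-prel}

Our reference for crossed products is \cite{Wil}. Let $H$ be a closed subgroup of $G$. Induction from $A\rtimes H$ to $A\rtimes G$ can be performed in stages and preserves weak containment. In particular, the formula $\Ind_H^G(\ker\pi)=\ker(\Ind_H^G\pi)$ defines induction of ideals. We say that a representation $\pi=\rho\times U$ of $A\rtimes H$, or its kernel, \emph{lies over} $\ker\rho$. If $H$ is discrete, an ideal $J$ lies over $J\cap A$.

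\begin{definition}[cf.\ \cite{EW}]
Let $P\in\Prim(A)$. The system $(A,G)$ satisfies \emph{EHI at $P$} if $\Ind_{G_P}^GJ$ is primitive for every primitive ideal $J$ of $A\rtimes G_P$ lying over $P$. It satisfies \emph{strong EHI at $P$} if $\Ind_{G_P}^G\pi$ is irreducible for every irreducible representation $\pi$ of $A\rtimes G_P$ lying over $P$. We omit ``at $P$'' if the condition holds for all $P$.
\end{definition}

A representation $\rho$ of $A$ is \emph{homogeneous} if every ideal not contained in $\ker\rho$ acts non-degenerately. Equivalently, all non-zero subrepresentations of $\rho$ have the same kernel.

\begin{theorem}[{Sauvageot \cite{Sau}, Echterhoff--Williams \cite{EW}}]\label{thm-Sau}
Let $\rho\times U$ be an irreducible representation of $A\rtimes G_P$ such that $\rho$ is homogeneous with kernel $P$. Then $\Ind_{G_P}^G(\rho\times U)$ is irreducible.
\end{theorem}

For discrete $G$ this is elementary. The translates $g\rho$, for $gG_P\in G/G_P$, are homogeneous with different kernels, and hence disjoint. So an operator commuting with the induced representation is diagonal. It is determined by its block at the identity coset, which is a scalar.

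The next lemma moves counterexamples from discrete groups to Lie groups.

\begin{lemma}\label{lem-overgroup}
Let $\Gamma$ be a discrete subgroup of $G$. If EHI, or strong EHI, fails for some action of $\Gamma$, then it fails for some action of $G$.
\end{lemma}
\begin{proof}
Let $\Gamma$ act on $A$. The induced $G$-algebra $B=C_0(G\times_\Gamma A)$ is a bundle over $G/\Gamma$, and evaluation at the identity is a $\Gamma$-equivariant surjection $\epsilon\colon B\to A$. Green's imprimitivity theorem \cite{Green,Wil} gives a Morita equivalence between $A\rtimes\Gamma$ and $B\rtimes G$, under which $\rho\times U$ corresponds to $\Ind_\Gamma^G((\rho\circ\epsilon)\times U)$.

Let $\pi$ be an irreducible representation of $A\rtimes\Gamma_P$ lying over $P$. The primitive ideal $P'=\epsilon^{-1}(P)$ sits over the base point of $G/\Gamma$, so $G_{P'}=\Gamma_P$. The representation $\pi'=\pi\circ(\epsilon\rtimes\Gamma_P)$ is irreducible and lies over $P'$. By induction in stages, $\Ind_{\Gamma_P}^\Gamma\pi$ corresponds to $\Ind_{\Gamma_P}^G\pi'$. Morita equivalence preserves irreducibility and primitivity.
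\end{proof}

Now let a countable group $\Gamma$ act on a compact metrizable space $X$. Let $x\in X$, and let $\sigma$ be a unitary representation of $\Gamma_x$ on $V_\sigma$. As in \cite{EE}, we write $\pi_x^\sigma$ for the representation of $C(X)\rtimes\Gamma$ on $\bigoplus_{g\Gamma_x}gV_\sigma$ in which $\Gamma$ acts by $\Ind_{\Gamma_x}^\Gamma\sigma$ and $f\in C(X)$ acts on $gV_\sigma$ by the scalar $f(gx)$. The following standard facts do not require properness.

\begin{lemma}\label{lem-orbit}
\begin{enumerate}
\item $\pi_x^\sigma$ is irreducible if and only if $\sigma$ is.
\item Let $\Lambda\subseteq\Gamma$ be a subgroup and $\tau$ a representation of $\Lambda_x$. The representation $\pi_x^\tau$ of $C(X)\rtimes\Lambda$ induces to the representation $\pi_x^\sigma$ of $C(X)\rtimes\Gamma$, where $\sigma=\Ind_{\Lambda_x}^{\Gamma_x}\tau$.
\item If $\Gamma_x$ is trivial, then $\ker\pi_x^1$ consists of the elements whose Fourier coefficients all vanish on $\overline{\Gamma x}$.
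\end{enumerate}
\end{lemma}
\begin{proof}
The summands $gV_\sigma$ are the joint eigenspaces of $C(X)$. Hence the commutant of $\pi_x^\sigma$ is isomorphic to that of $\sigma$, which gives (i). Item (ii) is induction in stages. For (iii), the matrix entries of $\pi_x^1(a)$ are exactly the values on $\Gamma x$ of the Fourier coefficients of $a$.
\end{proof}

\section{Induced ideals which are not primitive}\label{sec-construction}

In this section $G$ is a countable group with subgroups $H$ and $L$. We assume that $K=H\cap L$ is normal in $L$ and that $L/K$ is non-trivial and abelian. We also fix a normal subgroup $N$ of $G$ contained in $K$, a character $\chi$ of $L$, and a sequence $(h_n)$ in $H$. Consider the following conditions, where $\lambda$ denotes a regular representation.
\begin{itemize}
\item[(C1)] Each $g\in G\smallsetminus N$ lies in $h_nLh_n^{-1}$ for only finitely many $n$.
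\item[(C2)] Each $g\in G\smallsetminus H$ lies in $h_nLH$ for only finitely many $n$.
\item[(C3)] $\chi(h_n^{-1}gh_n)\to1$ for every $g\in N$.
\item[(C4)] $\chi|_K$ is not weakly contained in the representation $\lambda_{K/N}$ of $K$.
\end{itemize}

\begin{theorem}\label{thm-counter}
Assume \textup{(C1)} and \textup{(C2)}. Then $G$ acts on a unital AF algebra $A$ which has a primitive ideal $P$ with $G_P=H$, and strong EHI fails at $P$. If \textup{(C3)} and \textup{(C4)} also hold, then EHI fails at $P$.
\end{theorem}

We begin with the algebra. Let $Y\cong\{0,1\}^{G/N}$ be the compact space of subsets $y\subseteq G$ with $Ny=y$, on which $G$ acts by left translation. Put
\[
Y_H=\{y\in Y: y\cap H=\emptyset\}.
\]
If $l\in L\smallsetminus K$, then (C2) shows that the cosets $h_nlH$ take infinitely many values. So $H$ has infinite index and $Y_H$ is a Cantor set.

Let $X=Y^\N$. The group $S=S_\infty$ of finitely supported permutations of $\N$ acts on $X$, and this action commutes with the diagonal action of $G$. Thus $G$ acts on
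\[
A=C(X)\rtimes S,\qquad\text{and}\qquad A\rtimes G=C(X)\rtimes(S\times G).
\]
Let $P$ be the set of elements of $A$ whose Fourier coefficients vanish on $Y_H^\N$.

\begin{lemma}\label{lem-P}
The algebra $A$ is unital and AF, and $P$ is a primitive ideal with $G_P=H$.
\end{lemma}
\begin{proof}
Write $Y$ as an inverse limit of finite quotients $Y_n$. The finite-dimensional algebras $C(Y_n^n)\rtimes S_n$ form an increasing sequence with dense union in $A$.

Let $x'\in X$ be a sequence of distinct points which is dense in $Y_H$. Its stabilizer in $S$ is trivial, and $\overline{Sx'}=Y_H^\N$. By Lemma \ref{lem-orbit}, $P$ is the kernel of the irreducible representation $\pi_{x'}^1$. Finally, $gP=P$ if and only if $gY_H=Y_H$. Since $gY_H$ consists of the sets which miss $gH$, this happens exactly when $g\in H$.
\end{proof}

Let $\Omega=\widehat{L/K}$, a compact space with at least two points. For $\omega\in\Omega$ put $U_\omega=\Ind_L^G(\chi\omega)$. We write $\cH_\omega$ for its Hilbert space and $\delta$ for a unit vector at the identity coset.

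\begin{lemma}\label{lem-c}
Assume \textup{(C1)}, \textup{(C3)} and \textup{(C4)}. There is $c\in C^*(K)$ such that $U_\omega(c)\delta=\delta$ for all $\omega$, and
\[
\lim_n\ \sup_{\omega}\|U_\omega(c)U_\omega(gh_n)\delta\|=0\qquad\text{for all }g\in G.
\]
\end{lemma}
\begin{proof}
By (C4) we may choose $c$ with $\chi(c)=1$ and $\lambda_{K/N}(c)=0$. The first assertion holds because $K$ acts on $\delta$ by $\chi$. The restriction of $\lambda_{G/N}$ to $K$ is a multiple of $\lambda_{K/N}$, so $\lambda_{G/N}(c)=0$.

The vector state of $U_\omega(h_n)\delta$ takes the value $(\chi\omega)(h_n^{-1}th_n)$ at $t\in h_nLh_n^{-1}$, and vanishes at all other $t\in G$. Since $\omega$ is trivial on $N$, conditions (C1) and (C3) show that this value tends to $1_N(t)$, uniformly in $\omega$. By density, the same uniform convergence holds at every element of $C^*(G)$. The limit is a vector state of $\lambda_{G/N}$. Evaluating at $u_g^*c^*cu_g$ proves the second assertion.
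\end{proof}

Next we choose a point of $X$. By (C2) there is $g_0\in G\smallsetminus LH$. Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets with union $G\smallsetminus H$. Using (C1) and (C2), we pass to a subsequence of $(h_n)$ such that
\begin{equation}\label{eq-subseq}
h_n^{-1}F_n\cap LH=\emptyset
\quad\text{and}\quad
F_nF_n^{-1}\cap h_nLh_n^{-1}\subseteq N
\qquad\text{for all }n.
\end{equation}
If (C3) and (C4) hold, Lemma \ref{lem-c} allows us to require in addition that
\begin{equation}\label{eq-small}
\sum_n\sum_{f\in F_n}\sup_\omega\|U_\omega(c)U_\omega(g_0f^{-1}h_n)\delta\|\le\tfrac14 .
\end{equation}
Put
\[
T=Lg_0\cup\bigcup_nLh_n^{-1}F_n
\qquad\text{and}\qquad
Z=\{y\subseteq T: Ly=y\}.
\]
By \eqref{eq-subseq}, the set $T$ misses $H$ and contains infinitely many cosets of $L$. Hence $Z$ is a Cantor set contained in $Y_H$. Since $G$ is countable, we can choose a dense sequence $x=(z_1,z_2,\dots)$ in $Z$ whose terms lie in pairwise different $G$-orbits.

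\begin{lemma}\label{lem-x}
The stabilizer of $x$ in $S\times G$ is $\{1\}\times L$. The closure of $(S\times H)x$ is $Y_H^\N$.
\end{lemma}
\begin{proof}
Suppose that $(s,g)$ fixes $x$. The $z_i$ lie in different $G$-orbits, so $s=1$. Then $g$ fixes every point of $Z$, in particular the point $Lg_0$, and so $g\in L$. Conversely, $L$ fixes $Z$ pointwise.

For $y\in Y_H$ put $y_n=Lh_n^{-1}(y\cap F_n)\in Z$. The set $h_ny_n$ misses $H$, and \eqref{eq-subseq} gives $h_ny_n\cap F_n=y\cap F_n$. Therefore $h_ny_n\to y$. The same sequence $(h_n)$ works for every $y$, so $HZ^\N$ is dense in $Y_H^\N$. As $Sx$ is dense in $Z^\N$, the lemma follows.
\end{proof}

Write $\Pi_\omega$ for the representation $\pi_x^{\chi\omega}$ of $A\rtimes G$. It acts on $\cH_\omega\otimes\ell^2(S)$. The group $G$ acts by $U_\omega\otimes1$, and a function on $X$ multiplies $U_\omega(g)\delta\otimes\delta_s$ by its value at $sgx$. The following proposition says that these representations are separated from each other, as they would be over an orbit of a proper action.

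\begin{proposition}\label{prop-separate}
Assume \textup{(C1)--(C4)}. For every continuous $\varphi\colon\Omega\to[0,1]$ there is $a\in A\rtimes G$ with
\[
\bigl|\,\|\Pi_\omega(a)\|-\varphi(\omega)\bigr|\le\tfrac14\qquad\text{for all }\omega\in\Omega.
\]
\end{proposition}
\begin{proof}
Let $e\in C(X)$ be the characteristic function of the set of sequences whose first term contains $g_0$. If $e(sgx)\ne0$, then $g_0\in gT$, and therefore
\[
g\in L\cup\bigcup_n g_0F_n^{-1}h_nL.
\]
Let $q$ be the projection onto $\C\delta\otimes\ell^2(S)$. Let $q'$ be the sum of the corresponding projections for all other cosets $gL$ in this union. Both commute with $\Pi_\omega(e)$, and $\Pi_\omega(e)\le q+q'$. We have $\Pi_\omega(c)q=q$ by Lemma \ref{lem-c}, and $\|\Pi_\omega(c)q'\|\le\frac14$ by \eqref{eq-small}. Hence
\begin{equation}\label{eq-slice}
\|\Pi_\omega(ce)-\Pi_\omega(e)q\|\le\tfrac14 .
\end{equation}
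The projection $\Pi_\omega(e)q$ is non-zero, because some $z_i$ contains $g_0$.

The characters $\chi\omega$ define a surjection $C^*(L)\to C(\Omega)$. Lift $\varphi$ to a contraction $b\in C^*(L)$. Then $q\Pi_\omega(b)=\varphi(\omega)q$, so \eqref{eq-slice} shows that $a=ceb$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
By Lemma \ref{lem-x}, the stabilizer of $x$ in $S\times H$ is $K$. So $\pi=\pi_x^{\chi|_K}$ is an irreducible representation of $A\rtimes H$. Its restriction to $A$ is the direct sum of the representations $\pi_{hx}^1$, for $hK\in H/K$. By Lemma \ref{lem-orbit}(iii) and Lemma \ref{lem-x}, this sum has kernel $P$. Thus $\pi$ lies over $P$, and $H=G_P$ by Lemma \ref{lem-P}.

By Lemma \ref{lem-orbit}(ii),
\[
\Ind_H^G\pi=\pi_x^\sigma,\qquad\text{where}\quad \sigma=\Ind_K^L(\chi|_K)=\chi\otimes\lambda_{L/K}.
\]
Since $\sigma$ is reducible, strong EHI fails at $P$. Moreover, $\sigma$ is weakly equivalent to $\{\chi\omega:\omega\in\Omega\}$, so the primitive ideal $J=\ker\pi$ satisfies
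\[
\Ind_H^GJ=\bigcap_{\omega\in\Omega}\ker\Pi_\omega .
\]

Now assume (C3) and (C4). Choose continuous functions $\varphi_1,\varphi_2\colon\Omega\to[0,1]$ which both attain the value $1$ and satisfy $\varphi_1\varphi_2=0$. Let $a_1,a_2$ be given by Proposition \ref{prop-separate}, and put $d_i=(|a_i|-\frac12)_+$. Then $\Pi_\omega(d_i)$ is zero if $\varphi_i(\omega)=0$, and non-zero if $\varphi_i(\omega)=1$. So neither $d_1$ nor $d_2$ lies in $\Ind_H^GJ$, while
\[
d_1(A\rtimes G)d_2\subseteq\Ind_H^GJ.
\]
Thus $\Ind_H^GJ$ is not prime, and hence not primitive.
\end{proof}

\section{Polycyclic groups, free groups and Lie groups}\label{sec-examples}

\begin{example}\label{ex-polycyclic}
Let $N=\Z^2$, and let $W=\Z w\oplus\Z z$ be a second copy of $\Z^2$. Put $G=(N\oplus W)\rtimes\langle t\rangle$, where $t$ acts on $N$ by $M=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and on $W$ by $w\mapsto w+z$, $z\mapsto z$. Take
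\[
H=N\rtimes\langle t\rangle,\qquad L=N\oplus\Z w,\qquad K=N,\qquad h_n=t^n.
\]
Then $h_nLh_n^{-1}=N\oplus\Z(w+nz)$ and $h_nLH=\Z(w+nz)\cdot H$. A non-zero element of $W$ lies in at most one of the groups $\Z(w+nz)$. This gives (C1) and (C2).

Let $\xi\in\R^2$ be an eigenvector of the symmetric matrix $M$ for its irrational eigenvalue $\mu>1$. Define $\chi(v+kw)=\exp(2\pi i\langle v,\xi\rangle)$ for $v\in N$ and $k\in\Z$. Then
\[
\chi(t^{-n}vt^n)=\exp(2\pi i\mu^{-n}\langle v,\xi\rangle)\longrightarrow1,
\]
which is (C3). Since $\xi\notin\Z^2$, the character $\chi|_N$ is non-trivial, which is (C4).
\end{example}

\begin{example}\label{ex-Heisenberg}
If we delete the summand $N$ in Example \ref{ex-polycyclic}, we obtain the discrete Heisenberg group $W\rtimes\langle t\rangle$. Conditions (C1) and (C2) still hold, with trivial $N$ and $K$. So strong EHI fails for this group. By Lemma \ref{lem-overgroup} it also fails for the real Heisenberg group.
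\end{example}

\begin{example}\label{ex-free}
Let $L$ be free of rank two, and let $K\subseteq L$ have index two. Put
\[
G=L*\langle t\rangle,\qquad H=K*\langle t\rangle,\qquad N=\{1\},\qquad\chi=1,\qquad h_n=t^n,
\]
with $t$ of infinite order. Every non-trivial element of $t^nLt^{-n}$, and every element of $t^nLH\smallsetminus H$, has a normal form which begins with $t^n$. This gives (C1) and (C2). Condition (C3) is trivial, and (C4) holds because $K$ is not amenable.
\end{example}

\begin{corollary}\label{cor-fail}
EHI fails for an action of the polycyclic group $\Z^4\rtimes\Z$ of Example \ref{ex-polycyclic} on a unital AF algebra. It also fails for an action of an exponential solvable Lie group $\R^4\rtimes\R$, and for some action of every second countable locally compact group which has a discrete non-abelian free subgroup.
\end{corollary}
\begin{proof}
The first statement follows from Theorem \ref{thm-counter}. The matrix of $t$ in Example \ref{ex-polycyclic} is the exponential of a real matrix with real eigenvalues. So that group is a lattice in an exponential group $\R^4\rtimes\R$. Every non-abelian free group contains the group of Example \ref{ex-free}. Now apply Theorem \ref{thm-counter} and Lemma \ref{lem-overgroup}.
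\end{proof}

\section{Induction from FC-hypercentral stabilizers}\label{sec-positive}

A non-trivial group is \emph{icc} if all its conjugacy classes other than $\{1\}$ are infinite. A group is \emph{FC-hypercentral} if it has no icc quotient. This class contains the virtually nilpotent groups and is closed under taking subgroups. Its finitely generated members are virtually nilpotent \cite{DM,McL}.

\begin{theorem}\label{thm-positive}
Let $(A,G)$ be a separable system and let $P\in\Prim(A)$. If $G_P$ is discrete and FC-hypercentral, then EHI holds at $P$.
\end{theorem}

Example \ref{ex-Heisenberg} shows that a given irreducible representation with kernel $J$ may induce to a reducible one. We shall find another representation with the same kernel to which Theorem \ref{thm-Sau} applies.

The first step is an incomparability theorem. For $A=\C$ it reduces to the known maximality of primitive ideals of FC-hypercentral groups; see \cite{MR,Ech}.

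\begin{proposition}\label{prop-inc}
Let a countable FC-hypercentral group $H$ act on a separable unital C*-algebra $A$. Let $J\subseteq J'$ be ideals of $A\rtimes H$ with $J$ prime. If $J\cap A=J'\cap A$, then $J=J'$.
\end{proposition}

We use the following theorem of Lorenz and Passman \cite{LP}. Let $\mathcal R$ be an algebraic crossed product of a unital ring $\mathcal R_e$ by a finite group, possibly twisted. If $\mathcal P$ is a prime ideal of $\mathcal R$ and $\mathcal I\supsetneq\mathcal P$ is an ideal, then $\mathcal I\cap\mathcal R_e\supsetneq\mathcal P\cap\mathcal R_e$.

\begin{lemma}\label{lem-step}
Let $N\subseteq M$ be normal subgroups of $H$ with $M/N$ finite or abelian, and let $H_0$ be the centralizer of $M/N$ in $H$. Put $R=A\rtimes M$ and $R_e=A\rtimes N$, with $H$ acting by conjugation. Let $I=\bigcap_{h\in H_0}hQ$ for some $Q\in\Prim(R)$. If $I'\supseteq I$ is an $H_0$-invariant ideal with $I'\cap R_e=I\cap R_e$, then $I'=I$.
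\end{lemma}
\begin{proof}
The algebra $R$ is graded by $M/N$, and $H_0$ preserves each homogeneous component.

Suppose first that $M/N$ is abelian. Its compact dual group $D$ acts on $R$, commuting with $H_0$, with fixed-point algebra $R_e$. The $D$-invariant ideal $\bigcap_{\omega\in D}\omega I'$ is generated by its intersection with $R_e$. That intersection is $I'\cap R_e$, which lies in $Q$. So $Q$ is in the closure of $D\cdot\operatorname{hull}(I')$. This set is closed because $D$ is compact, and hence $\omega I'\subseteq Q$ for some $\omega$. As $\omega I'$ is $H_0$-invariant, we get
\[
\omega I\subseteq\omega I'\subseteq I.
\]
Now $\omega^{-1}$ is a limit of positive powers of $\omega$, so also $\omega^{-1}I\subseteq I$. Both inclusions are therefore equalities, and $I'=I$.

Suppose next that $M/N$ is finite. Choose a free group $F$ mapping onto $H_0$, and form the algebraic skew group ring $R[F]$. It is a crossed product of $R_e[F]$ by $M/N$. We claim that $I[F]$ is prime. Give $F$ a bi-invariant total order. For a non-zero ideal of $(R/I)[F]$, consider its elements supported in $\{f\in F:f\le1\}$. Their coefficients at $1$ form a non-zero $F$-invariant algebraic ideal of $R/I$. Two such ideals have non-zero product, because neither is contained in $Q/I$. Comparing coefficients at $1$ proves the claim. The theorem of Lorenz and Passman, applied to $I[F]\subseteq I'[F]$, now gives $I'=I$.
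\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-inc}]
For a normal subgroup $M$ write $J_M=J\cap(A\rtimes M)$, and similarly $J'_M$. An ideal of an inductive limit is determined by its intersections with the terms. So Zorn's lemma gives a normal subgroup $N$ which is maximal subject to $J_N=J'_N$. Suppose that $N\ne H$.

The group $H/N$ has a non-trivial finite conjugacy class. This class generates a normal subgroup whose centralizer has finite index. That subgroup is finite or has non-trivial centre. We thus obtain $M\supsetneq N$ as in Lemma \ref{lem-step}, with $H_0$ normal of finite index. We use the notation of that lemma.

Since $J$ is prime, any two non-zero $H$-invariant ideals of $R/J_M$ have non-zero product. The Baire category theorem then gives $Q\in\Prim(R)$ with $J_M=\bigcap_{h\in H}hQ$. Let $I_1,\dots,I_r$ be the $H$-conjugates of $\bigcap_{h\in H_0}hQ$. Their intersection is $J_M$. The ideal $J'_M$ is $H$-invariant and different from $J_M$, so it lies in none of them. Put $I_j'=I_j+J'_M$. By Lemma \ref{lem-step},
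\[
I_j\cap R_e\subsetneq I'_j\cap R_e\qquad\text{for all }j.
\]

The ideal lattice of $R$ is distributive, so $\bigcap_jI_j'=J'_M$. Hence
\[
\bigcap_j(I'_j\cap R_e)=J'_N=J_N\subseteq I_1.
\]
Each $I'_j\cap R_e$ is invariant under $M$ and $H_0$. The ideals of $R$ which they generate are therefore $H_0$-invariant, and their product lies in $I_1$. Since $I_1$ is the largest $H_0$-invariant ideal inside a primitive ideal, one of the factors lies in $I_1$. For this $j$ we have $I_j\cap R_e\subsetneq I_1\cap R_e$. But $I_j=hI_1$ for some $h\in H$, and a power of $h$ lies in $H_0$ and fixes $I_1$. Iterating the strict inclusion gives a contradiction.
\end{proof}

The second step converts maximality into homogeneity. It holds for every countable group.

\begin{proposition}\label{prop-homogeneous}
Let a countable group $H$ act on a separable unital C*-algebra $A$. Let $J$ be a primitive ideal of $A\rtimes H$ lying over a primitive ideal $P$. Suppose that $J$ is maximal among the ideals lying over $P$. Then $J$ is the kernel of an irreducible representation whose restriction to $A$ is homogeneous.
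\end{proposition}
\begin{proof}
We may assume that $P=0$. Then $A$ is a prime subalgebra of $B=(A\rtimes H)/J$, and its non-zero ideals are directed downwards. For such an ideal $I$, let $p_I\in B^{**}$ be the limit of an approximate unit of $I$. This projection commutes with $A$, and $u_hp_Iu_h^*=p_{hI}$. Define a seminorm on $B$ by
\[
\nu(b)=\inf_{I\ne0}\|bp_I\|.
\]

Let $b'=\sum_{h\in F}a_hu_h$ be a finite sum. If $I'\subseteq\bigcap_{h\in F}h^{-1}I$, then $b'p_{I'}=p_Ib'p_{I'}$, and so $\|bb'p_{I'}\|\le\|bp_I\|\,\|b'p_{I'}\|$. By continuity, $\nu$ is submultiplicative. We also have $\nu(b)^2\le\nu(b^*b)$, so $\nu$ is a C*-seminorm. It agrees with the norm on $A$, because every non-zero ideal of $A$ is essential. By maximality of $J$, the kernel of $\nu$ is zero. Hence $\nu$ is the norm of $B$.

Consequently, for every non-zero ideal $I$ of $A$,
\begin{equation}\label{eq-norming}
\sup\{\|a^*ba\|:a\in I,\ \|a\|\le1\}=\|b\|\qquad\text{for all }b\in B_+ .
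\end{equation}
Since $B$ is prime, \eqref{eq-norming} also holds for every non-zero ideal $I$ of $B$. For $I$ of either kind, let $E_I$ be the set of pure states $\phi$ of $B$ with $\|\phi|_I\|=1$. This is a $G_\delta$ subset of the Polish space of pure states.

We claim that $E_I$ is dense. Take $a$ and $b$ as in \eqref{eq-norming} with $a^*ba\neq0$, and a pure state $\psi$ with $\psi(a^*ba)=\|a^*ba\|$. Then $\phi=\psi(a^*\cdot a)/\psi(a^*a)$ belongs to $E_I$ and satisfies $\phi(b)\ge\|a^*ba\|$. So $E_I$ determines the norm of every positive element, and hence the order of $B$. The claim now follows from \cite[Lemma 3.4.1]{Dix}.

In each of $A$ and $B$ there is a countable family of non-zero ideals such that every non-zero ideal contains a member of the family. By the Baire category theorem, some $\phi$ therefore lies in every $E_I$. Let $(\pi,\cH,\xi)$ be its GNS representation. It is irreducible, and it is faithful because $\phi$ vanishes on no non-zero ideal of $B$. The intersection of the subspaces $\overline{\pi(I)\cH}$, over all non-zero ideals $I$ of $A$, contains $\xi$ and is invariant under $A$ and $H$. It is therefore all of $\cH$, which says that $\pi|_A$ is homogeneous.
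\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-positive}]
Put $H=G_P$, and let $J\in\Prim(A\rtimes H)$ lie over $P$. Adjoin a unit to $A$. The ideals
\[
P^+=\{a\in A^+:aA\subseteq P\}\quad\text{and}\quad
J^+=\{b\in A^+\rtimes H:b(A\rtimes H)\subseteq J\}
\]
are primitive, and $J^+$ lies over $P^+$. By Propositions \ref{prop-inc} and \ref{prop-homogeneous}, $J^+$ is the kernel of an irreducible representation which is homogeneous on $A^+$. Its restriction $\pi$ to $A\rtimes H$ is irreducible, has kernel $J$, and is homogeneous on $A$. By Theorem \ref{thm-Sau}, the ideal $\Ind_H^GJ=\ker(\Ind_H^G\pi)$ is primitive.
\end{proof}

In particular, every separable action of a countable virtually nilpotent group satisfies EHI. Together with Example \ref{ex-Heisenberg}, this shows that EHI does not imply strong EHI.

\section{Which stabilizers preserve primitivity}\label{sec-stabilizers}

\begin{definition}
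A countable discrete group $H$ \emph{preserves primitivity} if every separable system $(A,G)$ satisfies EHI at every $P$ with $G_P\cong H$. It \emph{preserves irreducibility} if the same holds for strong EHI.
\end{definition}

\begin{theorem}\label{thm-class}
Let $H$ be a countable group.
\begin{enumerate}
\item $H$ preserves irreducibility if and only if it is finite.
\item Suppose that $H$ is virtually solvable or contains a non-abelian free group. Then $H$ preserves primitivity if and only if it is FC-hypercentral.
\end{enumerate}
In each negative case there is a counterexample in which $A$ is a unital AF algebra and $G$ is a semidirect product of a countable abelian group by $H$.
\end{theorem}
\begin{proof}
Suppose that $H=G_P$ is finite, and let $\rho\times U$ be irreducible and lie over $P$. If an ideal $I$ is not contained in $P$, then neither is the invariant ideal $\bigcap_{h\in H}hI$. By irreducibility, the latter acts non-degenerately. So $\rho$ is homogeneous and Theorem \ref{thm-Sau} applies. The positive half of (ii) is Theorem \ref{thm-positive}.

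For the negative halves, suppose we have subgroups $N\subseteq K\subseteq H$, with $N$ normal in $H$, and a sequence $(h_n)$ in $H$ with the following property:
\begin{itemize}
\item[($*$)] each coset of $K$ occurs only finitely often among the $h_nK$, and each $h\in H\smallsetminus N$ lies in only finitely many of the groups $h_nKh_n^{-1}$.
\end{itemize}
Form the wreath product
\[
G=\Bigl(\bigoplus_{H/K}\Z/2\Bigr)\rtimes H,
\]
and write $w_{hK}$ for the generator of the summand at $hK$. The group $N$ acts trivially on $H/K$, so it is normal in $G$. Put $L=K\times\langle w_K\rangle$. Then $L\cap H=K$, and
\[
h_nLh_n^{-1}=h_nKh_n^{-1}\times\langle w_{h_nK}\rangle,\qquad
h_nLH=\langle w_{h_nK}\rangle H.
\]
Thus ($*$) implies (C1) and (C2). Every character $\chi$ of $K$ extends to $L$. It remains to choose these data and apply Theorem \ref{thm-counter}.

If $H$ is infinite, take $N=K=\{1\}$ and any sequence of distinct elements. This completes the proof of (i).

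If $H$ contains a free group with basis $a,b,t$, take $N=\{1\}$, $K=\langle a,b\rangle$, $\chi=1$ and $h_n=t^n$. Then ($*$) and (C3) are clear, and (C4) holds because $K$ is not amenable.

Finally, suppose that $H$ is virtually solvable and has an icc quotient $\overline H$. This quotient is infinite and virtually solvable, so it has a non-trivial abelian normal subgroup $V$. The conjugation action of $H$ on the compact dual $\widehat V$ is ergodic for Haar measure. Indeed, the Fourier coefficients of an invariant $L^2$-function are constant on conjugacy classes of $\overline H$, and so vanish away from the identity. Hence some $\chi\in\widehat V$ has a dense orbit.

Let $N=K$ be the preimage of $V$ in $H$, and regard $\chi$ as a character of $K$. It is non-trivial, which is (C4). By density we can choose $(h_n)$ satisfying (C3). The translate of $\chi$ by $h$ is non-trivial and depends only on $hK$. So no coset occurs infinitely often among the $h_nK$, and ($*$) holds.
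\end{proof}

By the Tits alternative \cite{Tits}, the hypothesis of Theorem \ref{thm-class}(ii) holds for every finitely generated linear group. This gives the following.

\begin{corollary}
A finitely generated group which is linear or solvable preserves primitivity if and only if it is virtually nilpotent.
\end{corollary}

\end{document}
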